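\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\res}{\operatorname{res}}

\title{Quantisation ideals of the Novikov equations\\ and the higher KdV flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all quantisation ideals, in the sense of Buchstaber and Mikhailov, of the $N$-th Novikov equation on a free associative algebra. For every $N$ they form a one-parameter family with Weyl algebras as quotients, and the quantum equation has $N$ commuting Hamiltonians. This was previously established for $N\le 4$. We also show that these ideals are preserved by the first $3N+6$ flows of the noncommutative KdV hierarchy and that, for $N\ge2$, the next flow preserves only the ideal with commutative quotient. The proofs rely on the periods of hyperelliptic curves and on a quantum version of the Burchnall--Chaundy relation.
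\end{abstract}

\section{Introduction}
In this paper, we solve the quantisation problem of Buchstaber and Mikhailov \cite{BM1} for all stationary equations of the KdV hierarchy, known as the Novikov equations. In this problem the equation is regarded as a dynamical system on a free associative algebra, and one looks for all commutation relations that are compatible with it. To be specific, let $\C\langle u_0,u_1,\dots\rangle$ be the free algebra with the derivation $Du_i=u_{i+1}$ and the weights $|u_i|=i+2$. Put $u:=u_0$ and consider the formal pseudodifferential operators
\[
L:=\partial^2-u,\qquad \kappa:=L^{1/2}=\partial-\tfrac12u\,\partial^{-1}+\dots,
\]
where $\partial f=f\partial+Df$. For $k\ge0$ let $\rho_k:=\res\kappa^{2k-1}$ be the coefficient of $\partial^{-1}$ in $\kappa^{2k-1}$. It is homogeneous of weight $2k$. One has $\rho_0=1$ and $\rho_k=-2^{1-2k}u_{2k-2}+\dots$ for $k\ge1$, where the dots stand for nonlinear terms. The noncommutative KdV hierarchy consists of the derivations $D_k$ defined by
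\begin{equation}\label{eq:KdV}
[D_k,D]=0,\qquad D_ku=-2D\rho_k,\qquad k\ge1 .
\end{equation}
Fix $N\ge1$, a commutative unital $\C$-algebra $K$, and parameters $\alpha_2,\dots,\alpha_{N+1}\in K$. With $\alpha_0:=1$ and $\alpha_1:=0$ set
\begin{equation}\label{eq:w_k}
w_k:=\sum_{j=0}^k\alpha_j\rho_{k-j},\qquad 0\le k\le N+1 .
\end{equation}
The {\em $N$-th Novikov equation} is $w_{N+1}=0$.\footnote{Our $\rho_k$, $\alpha_k$, $D_k$ are denoted by $\rho_{2k}$, $\alpha_{2k}$, $\partial_{t_{2k-1}}$ in \cite{BM1}.} It expresses $u_{2N}$ in terms of the preceding variables. Hence, the quotient of $K\langle u_0,u_1,\dots\rangle$ by the differential ideal generated by $w_{N+1}$ is the free algebra
\[
\cB_N=K\langle u_0,\dots,u_{2N-1}\rangle .
\]
The derivations $D$ and $D_k$ descend to $\cB_N$ (see \cite{BM1}). The monomials $u_{2N-1}^{m_{2N-1}}\cdots u_1^{m_1}u_0^{m_0}$ will be called {\em ordered}.

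\begin{Definition}[\cite{BM1}]\label{def:ideal}
Let $\cQ\subseteq\cB_N$ be a two-sided ideal with generators
\begin{equation}\label{eq:generators}
u_iu_j-q_{ij}u_ju_i-r_{ij},\qquad 0\le i<j\le 2N-1,
\end{equation}
where $q_{ij}\in K$ and $r_{ij}$ is a $K$-linear combination of ordered monomials of weight less than $i+j+4$. Then $\cQ$ is called a quantisation ideal if $D\cQ\subseteq\cQ$ and the ordered monomials form a $K$-basis of $\cB_N/\cQ$.
\end{Definition}

When the variables commute, the Novikov equation is Hamiltonian with respect to a polynomial Poisson bracket, which we recall in Section \ref{sec:classical}. Write the polynomials $\{u_i,u_j\}$ in terms of ordered monomials and, for $\hbar\in K$, denote by $\cQ_\hbar\subseteq\cB_N$ the ideal generated by
\begin{equation}\label{eq:Q_hbar}
[u_i,u_j]-\hbar\,\{u_i,u_j\},\qquad 0\le i<j\le 2N-1 .
\end{equation}
For example, if $N=1$ then the equation is $u_2=3u^2+8\alpha_2$ and the relation is $[u_1,u]=8\hbar$. Our first result is proved in Sections \ref{sec:Weyl} and \ref{sec:uniqueness}.

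\begin{Theorem}\label{th:classification}
Let $N\ge1$ and $\alpha_2,\dots,\alpha_{N+1}\in K$ be arbitrary.
\begin{itemize}
\item[(i)] For any $\hbar\in K$ the ideal $\cQ_\hbar$ is a quantisation ideal. The quotient $\cB_N/\cQ_\hbar$ is the $K$-algebra with generators $w_1,\dots,w_N,p_1,\dots,p_N$ and relations
\begin{equation}\label{eq:Weyl}
[w_k,w_l]=[p_k,p_l]=0,\qquad [p_k,w_l]=\hbar\,\delta_{kl}.
\end{equation}
\item[(ii)] Every quantisation ideal equals $\cQ_\hbar$ for a unique $\hbar\in K$.
\end{itemize}
\end{Theorem}

\noindent Since $K$ may contain nilpotent elements, item (ii) also rules out any additional infinitesimal deformations of the relations \eqref{eq:Q_hbar}.

\medskip

\noindent{\em The Hamiltonians.} The commutative equation has $N$ polynomial integrals $H_1,\dots,H_N$ (cf. \eqref{eq:R}). Write each monomial of $H_a$ as a word in $u_0,\dots,u_{2N-1}$, in any order, and replace it by half the sum of this word and the same word read backwards. Denote the resulting element of $\cB_N/\cQ_\hbar$ by $\hH_a$.

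\begin{Theorem}\label{th:Hamiltonians}
\begin{itemize}
\item[(i)] The elements $\hH_1,\dots,\hH_N$ do not depend on the chosen orders, and they commute with each other.
\item[(ii)] The derivations $D_1,\dots,D_N$ preserve $\cQ_\hbar$, and on $\cB_N/\cQ_\hbar$ they satisfy the Heisenberg equations
\[
\hbar\sum_{j=0}^{a-1}\alpha_jD_{a-j}=[\hH_a,\,\cdot\,],\qquad 1\le a\le N .
\]
\item[(iii)] The kernel of $D$ in $\cB_N/\cQ_\hbar$ is $K[\hH_1,\dots,\hH_N]$.
\end{itemize}
\end{Theorem}

\noindent{\em The higher flows.} On the free algebra $\cB_N$ the hierarchy \eqref{eq:KdV} contains infinitely many linearly independent flows \cite{BM1}. One may therefore ask whether all of them can be quantised together. For $N\ge2$ the answer is negative, and we locate the first flow that fails.

\begin{Theorem}\label{th:higher}
\begin{itemize}
\item[(i)] If $N=1$ or $k\le 3N+6$ then $D_k\cQ_\hbar\subseteq\cQ_\hbar$. If in addition $\hbar$ is invertible, then $D_k$ acts on $\cB_N/\cQ_\hbar$ as the commutator with a polynomial in $\hH_1,\dots,\hH_N$.
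\item[(ii)] Let $N\ge2$, $K=\C$, and $\hbar\ne0$. Then $D_{3N+7}$ does not preserve $\cQ_\hbar$, whatever the values of $\alpha_2,\dots,\alpha_{N+1}$.
\end{itemize}
\end{Theorem}

\noindent Thus, for $N\ge2$ and $K=\C$, the only quantisation ideal that is invariant under the whole hierarchy is $\cQ_0$. Already for $N=2$ the first obstruction comes from the KdV equation of order $25$.

\medskip

The Novikov equations were introduced in \cite{Nov}, and quantisation ideals were introduced by Mikhailov \cite{Mik}. The question of whether equations of motion determine commutation relations goes back to Wigner \cite{Wig}. The work closest to ours is \cite{BM1}. There the authors show that $q_{ij}=1$ for every $N$. For $N=1,2,3,4$ they solve the algebraic equations on the coefficients of $r_{ij}$, obtain a one-parameter family of ideals, and find commuting Hamiltonians. The note \cite{BM2} states the Heisenberg form of the quantum hierarchy with a reference to \cite{BM1}, but it contains no proof of this and no construction of the ideals. To our knowledge, existence and uniqueness had not been proved for any $N\ge5$, and Theorem \ref{th:higher} (ii) is new for every $N\ge 2$. The latter contrasts with the case of the Volterra lattice, whose standard quantisation ideal is preserved by the entire hierarchy \cite{CMW}.

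Several of our tools are known. We write the commutative system in canonical coordinates in which the kinetic energy is given by a Hankel matrix, and we read off its integrals from a quadratic expression in $w$ and its derivatives, as in \cite[Sections 8 and 9]{KT}. For the classical theory behind this we refer to \cite{Dic,Mum}. Commuting quantisations of separable systems of this kind, with the canonical commutation relations postulated from the outset, are well studied (see, e.g., \cite{BMD}). Indeed, Theorem \ref{th:classification} (i) turns out to be a short consequence of homogeneity. The main work lies in Theorem \ref{th:classification} (ii), for which we classify the invariant polynomial bivectors of negative weight, and in Theorem \ref{th:higher}, for which we quantise the relation of Burchnall and Chaundy \cite{BC}. Invariant bivectors of smooth integrable systems are described in \cite{Bog}, and the constraint that periods impose on them in Section \ref{sec:invariants} is akin to the cubic condition of \cite{DM}.

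Our treatment is purely algebraic. The usual physical normalisation is obtained by replacing $\hbar$ with $-i\hbar$, and we do not study the spectra of the Hamiltonians. Nor do we decide which individual flows $D_k$ with $k>3N+7$ preserve $\cQ_\hbar$.

\section{The commutative Novikov equation}\label{sec:classical}
In this Section we fix canonical coordinates and collect the classical facts used below. Let $\cA:=\C[\alpha_2,\dots,\alpha_{N+1}]$, where the parameters are now independent variables of weights $|\alpha_j|=2j$. Let
\[
\cO:=\cA[u_0,\dots,u_{2N-1}]
\]
be the commutative quotient of $\cB_N$ over $\cA$. It is graded, and $D$ has weight one.

\medskip

\noindent{\em The Poisson bracket.} With a variable $z$ of weight two, set
\[
w(z):=\sum_{k=0}^Nw_kz^{N-k},\qquad v(z):=\tfrac12Dw(z),
\]
and define $p_1,\dots,p_N\in\cO$ by the expansion at infinity
\begin{equation}\label{eq:p}
v(z)/w(z)=p_Nz^{-1}+p_{N-1}z^{-2}+\dots+p_1z^{-N}+O(z^{-N-1}).
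\end{equation}
Equivalently, $Dw_l=2\sum_kw_{k+l-N-1}\,p_k$, where $w_j:=0$ for $j<0$. We have $|w_k|=2k$ and $|p_k|=2N+3-2k$. Up to polynomials in the variables $u_i$ of smaller index, $w_k$ and $p_k$ are nonzero constant multiples of $u_{2k-2}$ and $u_{2N+1-2k}$, respectively. Hence, $\cO$ is the polynomial algebra over $\cA$ in $w_1,\dots,w_N,p_1,\dots,p_N$. We equip it with the bracket
\[
\{w_k,w_l\}=\{p_k,p_l\}=0,\qquad\{p_k,w_l\}=\delta_{kl},
\]
which lowers the weight by $2N+3$. We have $u=-2w_1$, and $u_{2N-1}+2^{2N}p_1$ does not depend on $p_1$. Therefore,
\begin{equation}\label{eq:normalisation}
\{u_{2N-1},u_0\}=2^{2N+1}.
\end{equation}

\noindent{\em The integrals.} Let $\alpha(z):=\sum_{j=0}^{N+1}\alpha_jz^{-j}$ and let $P(z)\in\cA[z]$ be the polynomial part of $z^{2N+1}\alpha(z)^2$. Denote by $Z_+$ the differential part of a pseudodifferential operator $Z$, and put
\begin{equation}\label{eq:omega}
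\omega_a:=\sum_{j=0}^{a-1}\alpha_j\kappa^{2a-2j-1}\quad(1\le a\le N+1),\qquad y:=(\omega_{N+1})_+ .
\end{equation}
Where $w$ has simple roots $\lambda_1,\dots,\lambda_N$, we set $\mu_i:=v(\lambda_i)$ and denote by $\ell_i(z)$ the polynomial of degree $N-1$ with $\ell_i(\lambda_j)=\delta_{ij}$.

\begin{Lemma}\label{lem:classical}
\begin{itemize}
\item[(i)] There exist $H_a\in\cO$ with $|H_a|=2N+2+2a$ and $DH_a=0$ such that
\begin{equation}\label{eq:R}
R(z):=(z+u)w^2-\tfrac12wD^2w+\tfrac14(Dw)^2=P(z)+\sum_{a=1}^NH_az^{N-a}.
\end{equation}
\item[(ii)] The derivations $X_a:=\{H_a,\cdot\}$ satisfy $X_1=D$, $X_aH_b=0$, $X_au=-2Dw_a$, and
\begin{equation}\label{eq:Dubrovin}
\sum_{a=1}^Nz^{N-a}X_a\lambda_i=-2\mu_i\ell_i(z).
\end{equation}
\item[(iii)] The identity $y^2=P(L)+\sum_{a=1}^NH_aL^{N-a}$ holds in $\cO[\partial]$.
\end{itemize}
\end{Lemma}

\noindent These statements are classical. Since the normalisations matter for us, a proof is included in the Appendix.

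\section{Invariants of the homogeneous equation}\label{sec:invariants}
Throughout this Section $\alpha_2=\dots=\alpha_{N+1}=0$. Thus we work in $\cO_0:=\C[u_0,\dots,u_{2N-1}]$, and $P(z)=z^{2N+1}$. By a {\em bivector} we mean a skew-symmetric biderivation $\beta$ of $\cO_0$. It has weight $-d$ if $|\beta(f,g)|=|f|+|g|-d$ for homogeneous $f$ and $g$. It is {\em invariant} if $D\beta(f,g)=\beta(Df,g)+\beta(f,Dg)$. Our goal is the Proposition below.

\begin{Proposition}\label{prop:invariants}
\begin{itemize}
\item[(i)] The kernel of $D$ in $\cO_0$ is $\C[H_1,\dots,H_N]$.
\item[(ii)] An invariant bivector of weight $-d<0$ is a constant multiple of $\{\cdot,\cdot\}$. In particular, it vanishes unless $d=2N+3$.
\end{itemize}
\end{Proposition}

\noindent{\em The Abel coordinates.} The points of the phase space $\C^{2N}$ are the pairs of polynomials $(w,v)$ with $w$ monic of degree $N$ and $\deg v<N$. Consider the map $H=(H_1,\dots,H_N):\C^{2N}\to\C^N$. By \eqref{eq:R}, its fiber over a given value consists of the pairs such that $w$ divides $R-v^2$, where $R(z)=z^{2N+1}+\sum_aH_az^{N-a}$. Choose a small open ball $B\subseteq\C^N$ of values for which $R$ has simple roots and $H_1\ne0$.

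We will use the following theorem of Jacobi and Mumford \cite[Ch. IIIa, \S\S 1--2]{Mum}. If $R$ has simple roots, then the map which assigns to $(w,v)$ the class of the divisor $\sum_i(\lambda_i,v(\lambda_i))-N\infty$ is a bijection of the fiber onto the complement of the theta divisor $\Theta$ in the Jacobian of the genus $N$ curve $\mu^2=R(z)$. Here the roots of $w$ are counted with multiplicities. Recall also that $\Theta$ is irreducible and ample.

On $H^{-1}(B)$ define the multivalued functions and the periods
\begin{equation}\label{eq:t}
t_a:=-\frac12\sum_{i=1}^N\int_\infty^{(\lambda_i,\mu_i)}\frac{z^{N-a}\,dz}{\mu},\qquad
\Pi_a(\gamma):=-\frac12\oint_\gamma\frac{z^{N-a}\,dz}{\mu}.
\end{equation}
The $t_a$ are locally continuous and are holomorphic off a hypersurface, so they are holomorphic. An injective holomorphic map between manifolds of equal dimension is biholomorphic onto its image. Hence, $H^{-1}(B)$ is identified with the quotient of
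\[
U:=\big\{(t,H)\in\C^N\times B\,\big|\,t\notin\widetilde\Theta\big\}
\]
by the maps $T_\gamma(t,H):=(t+\Pi(\gamma),H)$, where $\widetilde\Theta\subseteq\C^N$ is the preimage of $\Theta$ and depends on $H$. It follows from \eqref{eq:Dubrovin} that $\sum_bz^{N-b}X_bt_a=\sum_i\lambda_i^{N-a}\ell_i(z)=z^{N-a}$. Together with \eqref{eq:t} this gives
\begin{equation}\label{eq:linearisation}
X_a=\frac{\partial}{\partial t_a},\qquad
\frac{\partial\Pi_a(\gamma)}{\partial H_b}=\frac14\oint_\gamma\frac{z^{2N-a-b}\,dz}{\mu^3}.
\end{equation}
In particular, the $H_a$ are algebraically independent, and the $X_a$ are linearly independent over $\cO_0$. A special role is played by the polynomial
\[
E(z):=(2N+1)R-zR_z=\sum_{a=1}^N(N+1+a)H_az^{N-a},
\]
which has degree exactly $N-1$ for $H\in B$.

\begin{Lemma}\label{lem:periods}
Fix $H\in B$. Let $f$ be holomorphic on $\C^N\setminus\widetilde\Theta$ with $\partial f/\partial t_1=0$. Suppose that for some polynomial $g$ of degree at most $2N-2$ and for all cycles $\gamma$,
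\[
f(t+\Pi(\gamma))-f(t)=\oint_\gamma\frac{g(z)\,dz}{\mu^3}.
\]
Then $g=kE$ for a polynomial $k$ of degree at most $N-2$. If $g=0$ then $f$ is constant.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:periods}]
An ample divisor is preserved by only finitely many translations. Since $\Theta$ is irreducible, $\partial/\partial t_1$ is therefore transversal to $\widetilde\Theta$ outside an analytic set of codimension at least two in $\C^N$. The function $f$ does not depend on $t_1$, so it extends holomorphically across the points of transversality, and then to all of $\C^N$. Its partial derivatives are periodic and hence constant. Thus $f$ is an affine function of $t_2,\dots,t_N$. If $g=0$ then $f$ is also periodic, and so it is constant. In general we conclude that $g\,dz/\mu^3$ has the same periods as a linear combination of the forms $z^{j-1}dz/\mu$, $1\le j\le N-1$. In view of the identity
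\[
2\,d\Big(\frac{z^j}{\mu}\Big)=\frac{z^{j-1}E\,dz}{\mu^3}-(2N+1-2j)\frac{z^{j-1}dz}{\mu},
\]
there is a polynomial $k$ of degree at most $N-2$ such that all periods of $(g-kE)\,dz/\mu^3$ vanish.

This form is odd under the hyperelliptic involution. Its poles lie at the finite branch points and are at most double, so it has no residues. It therefore has an odd meromorphic primitive with at most simple poles at these points. Such a primitive equals $m(z)/\mu$ for a polynomial $m$, and hence
\[
g-kE=m_zR-\tfrac12mR_z .
\]
If $m\ne0$ then the right side has degree $\deg m+2N$, which is impossible. Hence, $g=kE$.
\end{proof}

Now fix distinct numbers $\lambda_1,\dots,\lambda_N$ and let $\Sigma$ be the set of pairs $(w,v)$ with $w=\prod_i(z-\lambda_i)$. Then $\mu_1,\dots,\mu_N$ are linear coordinates on $\Sigma$. Since $\mu_i^2=R(\lambda_i)$, the restriction $H|_\Sigma$ is an invertible affine function of $(\mu_1^2,\dots,\mu_N^2)$.

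\begin{Lemma}\label{lem:polynomial}
Let $\phi$ be holomorphic on $B$. If $\mu_1\cdots\mu_N\,\phi(H)$ coincides on $\Sigma\cap H^{-1}(B)$ with a polynomial in $\mu_1,\dots,\mu_N$, then $\phi$ is a polynomial.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:polynomial}]
The set $\Sigma\cap H^{-1}(B)$ is open in $\Sigma$, maps onto $B$, and is invariant under changes of sign of the $\mu_i$. The given polynomial is therefore odd in each $\mu_i$. Thus it is the product of $\mu_1\cdots\mu_N$ and a polynomial in $\mu_1^2,\dots,\mu_N^2$, that is, a polynomial in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariants}]
(i) If $Df=0$ then $f$ is constant on the fibers over $B$ by Lemma \ref{lem:periods}. By Lemma \ref{lem:polynomial} it equals a polynomial in $H$ on $H^{-1}(B)$, and hence everywhere.

(ii) Lift an invariant bivector $\beta$ of weight $-d<0$ to $U$ and consider its components
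\[
F_{ab}:=\beta(H_a,H_b),\qquad C_{ab}:=\beta(H_a,t_b),\qquad S_{ab}:=\beta(t_a,t_b).
\]
They are annihilated by $D=\partial/\partial t_1$. Moreover, $\beta(f,g)\circ T_\gamma=\beta(f\circ T_\gamma,g\circ T_\gamma)$ for functions $f,g$ on $U$. We treat the three groups of components in turn.

By (i), $F_{ab}$ depends only on $H$. Put $F_a(z):=\sum_cF_{ac}z^{N-c}$. Then \eqref{eq:linearisation} gives
\[
C_{ab}\circ T_\gamma-C_{ab}=\frac14\oint_\gamma\frac{z^{N-b}F_a(z)\,dz}{\mu^3}.
\]
Lemma \ref{lem:periods} with $b=1$ shows that $\deg F_a\le N-2$, and with $b=N$ it shows that $E$ divides $F_a$. Since $\deg E=N-1$, we obtain $F_a=0$.

By the last statement of Lemma \ref{lem:periods}, $C_{ab}$ now depends only on $H$. Note that
\begin{equation}\label{eq:dt}
dt_a=-\frac12\sum_i\frac{\lambda_i^{N-a}}{\mu_i}\,d\lambda_i\quad\text{modulo}\quad dH_1,\dots,dH_N,
\end{equation}
and that $\beta(H_a,\lambda_i)$ and $\beta(\lambda_i,\lambda_j)$ are polynomial on $\Sigma$. Lemma \ref{lem:polynomial} then shows that $C_{ab}$ is a polynomial in $H$. Since $\beta(H_a,\cdot)=\sum_bC_{ab}X_b$ and $X_b$ has weight $2b-1$, the polynomial
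\[
C_b(z):=\sum_aC_{ab}z^{N-a}\in\C[H,z]
\]
is homogeneous of weight $e+2(N-b)$, where $e:=2N+3-d\le2N+2$. Next,
\begin{equation}\label{eq:S-monodromy}
S_{ab}\circ T_\gamma-S_{ab}=\frac14\oint_\gamma\frac{\big(z^{N-a}C_b(z)-z^{N-b}C_a(z)\big)\,dz}{\mu^3}.
\end{equation}
Take $b=N$ and $a<N$. By Lemma \ref{lem:periods}, $z^{N-a}C_N-C_a$ vanishes on the part of the hypersurface $\{E=0\}\subseteq\C^N\times\C$ that lies over $B$. The polynomial $E\in\C[H,z]$ is irreducible, because it is linear in $H_N$ with a constant coefficient. Hence,
\begin{equation}\label{eq:divisible}
E\ \text{ divides }\ z^{N-a}C_N-C_a\ \text{ in }\ \C[H,z],\qquad 1\le a<N .
\end{equation}
The weight of $C_N$ is $e<|H_1|$. Thus $C_N=\sigma z^m$ with $\sigma\in\C$ and $0\le m\le N-1$, where $\sigma=0$ unless $e=2m$. Suppose that $\sigma\ne0$ and $m\ge1$. Then \eqref{eq:divisible} with $a=m$ says that $E$ divides $\sigma z^N-C_m$. This is impossible, since the leading coefficients of these two polynomials in $z$ are $(N+2)H_1$ and $\sigma$.

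Hence, $C_N=\sigma$ is a constant, which vanishes unless $d=2N+3$. For the bracket $\{\cdot,\cdot\}$ we have $C_{ab}=\delta_{ab}$. After subtracting $\sigma\{\cdot,\cdot\}$ from $\beta$ we may therefore assume that $C_N=0$, and it remains to show that $\beta=0$. By \eqref{eq:divisible}, every $C_a$ is divisible by $E$. As $|C_a|\le4N$ and $|E|=4N+2$, all $C_a$ vanish.

Finally, by \eqref{eq:S-monodromy} and Lemma \ref{lem:periods}, $S_{ab}$ depends only on $H$. By \eqref{eq:dt}, the equality $\beta(\lambda_i,\lambda_i)=0$, and Lemma \ref{lem:polynomial}, it is a polynomial in $H$. Since $\beta=\sum_{a<b}S_{ab}X_a\wedge X_b$, this polynomial is homogeneous of negative weight, and so it vanishes.
\end{proof}

\begin{Remark}
A bound on the weight is necessary. If $\mathcal{E}=\sum_i(i+2)u_i\,\partial/\partial u_i$, then $\mathcal{E}\wedge D$ is an invariant bivector of weight one.
\end{Remark}

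\section{The Weyl algebra and the quantum Hamiltonians}\label{sec:Weyl}
In this Section we prove Theorem \ref{th:classification} (i) and Theorem \ref{th:Hamiltonians}. We first treat $\hbar$ and the $\alpha_j$ as independent variables. Let $\cW$ be the algebra over $\cA[\hbar]$ defined by the relations \eqref{eq:Weyl}. It is a free $\cA[\hbar]$-module, and it is graded if we set $|\hbar|:=2N+3$. We have $\cW/\hbar\cW=\cO$, and $\hbar^{-1}[f,g]$ reduces modulo $\hbar$ to $\{f,g\}$. Since all weights are nonnegative,
\begin{equation}\label{eq:weight}
\text{a homogeneous element of $\hbar^m\cW$ of weight less than $m(2N+3)$ is zero.}
\end{equation}

Let $\tau$ be the $\cA$-linear anti-automorphism of $\cW$ that fixes $w_k$ and $p_k$ and sends $\hbar$ to $-\hbar$. It is an involution and it reduces to the identity modulo $\hbar$. Hence,
\begin{equation}\label{eq:parity}
\tau g=-g\quad\Longrightarrow\quad g\in\hbar\cW .
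\end{equation}
By averaging, $H_a$ has a homogeneous $\tau$-invariant lift $\hH_a\in\cW$. Two such lifts differ by $\hbar g$ with $\tau g=-g$. Since $|H_a|\le4N+2$, it follows from \eqref{eq:parity} and \eqref{eq:weight} that the lift is unique. We will see below that it agrees with the element defined in the Introduction.

The commutator $[\hH_a,\hH_b]$ lies in $\hbar^2\cW$ by Lemma \ref{lem:classical} (ii), and $\tau$ changes its sign. By \eqref{eq:parity},
\begin{equation}\label{eq:g_ab}
[\hH_a,\hH_b]=\hbar^3g_{ab},\qquad |g_{ab}|=2(a+b)-2N-5 .
\end{equation}
In particular, $g_{1b}=0$. We now define in $\cW$
\[
D:=\hbar^{-1}[\hH_1,\,\cdot\,],\qquad u:=-2w_1,\qquad u_i:=D^iu .
\]
Then $D\hH_b=0$. By Lemma \ref{lem:classical} (ii), $D$ and $u_i$ reduce modulo $\hbar$ to the objects with the same names in $\cO$. For given $\alpha_j,\hbar\in K$ we write $\cW_K:=\cW\otimes_{\cA[\hbar]}K$.

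\begin{proof}[Proof of Theorem \ref{th:classification} (i)]
Substitute the elements $u_i\in\cW$ into the noncommutative polynomials \eqref{eq:w_k}. The results are homogeneous of weight at most $2N+2$, so by \eqref{eq:weight} they are determined by their reductions modulo $\hbar$. For $1\le k\le N$ we thus get the generators $w_k$ of $\cW$, and for $k=N+1$ we get zero. This gives a homomorphism $\pi:\cB_N\to\cW_K$ that commutes with $D$.

Similarly, for $i<j\le2N-1$ the element $\hbar^{-1}[u_i,u_j]\in\cW$ has weight $i+j+1-2N\le2N-2$. It therefore equals the ordered polynomial $\{u_i,u_j\}$, and $\pi(\cQ_\hbar)=0$.

The ordered monomials in $u_0,\dots,u_{2N-1}$ reduce to a basis of $\cO$ over $\cA$. They span $\cW$ over $\cA[\hbar]$ by induction on the weight, and they are linearly independent because $\cW$ has no $\hbar$-torsion. Hence, they form a $K$-basis of $\cW_K$. They also span $\cB_N/\cQ_\hbar$, as one sees by reordering words with the help of \eqref{eq:Q_hbar}. It follows that $\pi$ induces an isomorphism $\cB_N/\cQ_\hbar\to\cW_K$. In particular, $\cQ_\hbar=\ker\pi$ is invariant under $D$.
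\end{proof}

The {\em degree} of $f\in\cW_K$ is the largest weight of an ordered monomial in the $u_i$ that occurs in $f$; here the elements of $K$ carry no weight. The terms of this weight form the {\em leading part} $\bar f\in K\otimes\cO_0$. If $f\in\cW$ is homogeneous of weight $m$, then its image in $\cW_K$ has degree at most $m$, and the terms of weight $m$ are obtained by setting $\hbar=0$ and $\alpha_2=\dots=\alpha_{N+1}=0$ in $f$.

\begin{Lemma}\label{lem:integrals}
If $f\in\cW_K$ and $Df\in K$, then $f$ is a $K$-linear combination of the products $\hH_1^{m_1}\cdots\hH_N^{m_N}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:integrals}]
We use induction on the degree $m$ of $f$, the case $m=0$ being trivial. The terms of weight $m+1$ in $Df$ form the polynomial $D\bar f\in K\otimes\cO_0$, and hence $D\bar f=0$. By Proposition \ref{prop:invariants} (i), $\bar f$ is a homogeneous polynomial in $H_1,\dots,H_N$ with coefficients in $K$. Subtracting from $f$ the corresponding combination of products of the $\hH_a$ lowers the degree and does not change $Df$.
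\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hamiltonians}]
(i) The involution $\tau$ commutes with $D$ and therefore fixes every $u_i$. So it acts on words in the $u_i$ by reversing them. Thus the elements described in the Introduction are homogeneous $\tau$-invariant lifts of the $H_a$, and by uniqueness they coincide with the $\hH_a$ above. Next, $Dg_{ab}=0$ by \eqref{eq:g_ab}. Lemma \ref{lem:integrals} with $K=\cA[\hbar]$ and the bound $|g_{ab}|<2N+3$ show that $g_{ab}\in\cA$. Its weight is odd, and so $g_{ab}=0$.

(ii) The derivation $\hbar^{-1}[\hH_a,\cdot]$ of $\cW$ commutes with $D$. By Lemma \ref{lem:classical} (ii) and \eqref{eq:weight} it sends $u$ to $-2Dw_a=\sum_{j<a}\alpha_jD_{a-j}u$. Hence, $\pi$ intertwines $\sum_{j<a}\alpha_jD_{a-j}$ with the induced derivation of $\cW_K$. Induction on $a$ now shows that $D_a$ preserves $\ker\pi$.

(iii) This follows from (i) and Lemma \ref{lem:integrals}.
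\end{proof}

\begin{Remark}
For reasons of weight, the generators \eqref{eq:Q_hbar} do not contain $\alpha_{N+1}$. Take $K=\C[x]$ and $\alpha_{N+1}=x$, with the remaining parameters in $\C$. Then $\cQ_\hbar$ is invariant under $D+\partial/\partial x$. In other words, the same relations quantise the $N$-th equation of the noncommutative first Painlev\'e hierarchy.
\end{Remark}

\section{Uniqueness of the quantisation}\label{sec:uniqueness}
In this Section we prove Theorem \ref{th:classification} (ii). The elements of $K$ again carry no weight. For a quantisation ideal $\cQ$ let
\[
\nu:\cB_N\to K\otimes\cO_0
\]
be the $K$-linear map that expands an element modulo $\cQ$ in ordered monomials and then regards them as commutative ones. Consider a word of weight $m$. Reordering it by means of \eqref{eq:generators} shows that its image under $\nu$ has degree at most $m$, and that the only monomial of weight $m$ which can occur is the one with the same letters. The first Lemma is due to \cite{BM1}, and we include the short argument.

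\begin{Lemma}\label{lem:q}
For any quantisation ideal, $q_{ij}=1$ for all $i<j$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:q}]
Apply $\nu\circ D$ to \eqref{eq:generators} and consider the coefficient of $u_ju_{i+1}$. This monomial has weight $i+j+5$ and does not contain $u_i$. Hence, only the terms $u_{i+1}u_j-q_{ij}u_ju_{i+1}$ contribute. We obtain $q_{ij}=q_{i+1,j}$, where $q_{jj}:=1$, and the claim follows.
\end{proof}

Let $\cQ\ne\cQ'$ be quantisation ideals, with the corresponding $r_{ij},\nu$ and $r'_{ij},\nu'$. Let $d\ge1$ be the largest integer such that $r_{ij}-r'_{ij}$ has degree at most $i+j+4-d$ for all $i<j$. Define a nonzero $K$-bilinear bivector $\beta$ of weight $-d$ on $K\otimes\cO_0$ by letting $\beta(u_i,u_j)$ be the part of weight $i+j+4-d$ of $r_{ij}-r'_{ij}$.

\begin{Lemma}\label{lem:difference}
The bivector $\beta$ is invariant under the derivation $D$ of $K\otimes\cO_0$.
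\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:difference}]
An inversion of a word $f$ is a pair of positions at which a letter $u_i$ stands to the left of a letter $u_j$ with $i<j$. Denote by $\bar f$ the commutative image of $f$, and put
\[
I(f):=\sum_{\text{inversions}}\beta(u_i,u_j)\,\frac{\bar f}{u_iu_j}.
\]
We claim that if $f$ has weight $m$, then $(\nu-\nu')f$ has degree at most $m-d$ and its part of weight $m-d$ is $I(f)$. We argue by induction on $m$ and then on the number of inversions. The claim is trivial for ordered words. If $f=f_1u_iu_jf_2$ with $i<j$, then
\[
(\nu-\nu')f=(\nu-\nu')(f_1u_ju_if_2)+(\nu-\nu')(f_1r_{ij}f_2)+\nu'\big(f_1(r_{ij}-r'_{ij})f_2\big).
\]
By induction, the second term has degree less than $m-d$. The other two have degree at most $m-d$, and their parts of weight $m-d$ are $I(f_1u_ju_if_2)$ and $\beta(u_i,u_j)\bar f_1\bar f_2$. These add up to $I(f)$, which proves the claim.

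Now apply $\nu\circ D$ to the generator \eqref{eq:generators} of $\cQ$, apply $\nu'\circ D$ to that of $\cQ'$, and subtract. We get
\[
(\nu-\nu')\big([Du_i,u_j]+[u_i,Du_j]\big)=(\nu-\nu')(Dr_{ij})+\nu'\big(D(r_{ij}-r'_{ij})\big).
\]
Compare the parts of weight $i+j+5-d$. The words in $Dr_{ij}$ have weight at most $i+j+4$, so the first term on the right does not contribute. Neither do the terms of $D$ that involve $\alpha_2,\dots,\alpha_{N+1}$. Since $I(fg)-I(gf)=\beta(\bar f,\bar g)$ for any words $f$ and $g$, we obtain
\[
\beta(Du_i,u_j)+\beta(u_i,Du_j)=D\beta(u_i,u_j)
\]
in $K\otimes\cO_0$. This is the invariance condition on the generators, and it implies invariance in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classification} (ii)]
Let $\cQ$ be a quantisation ideal. By \eqref{eq:normalisation}, there is exactly one $\hbar\in K$ such that $r_{0,2N-1}$ has the same constant term for $\cQ$ and for $\cQ':=\cQ_\hbar$. Suppose that $\cQ\ne\cQ'$, and expand the bivector $\beta$ of Lemma \ref{lem:difference} in a basis of $K$ over $\C$. Proposition \ref{prop:invariants} (ii) applies to each component. It gives $d=2N+3$ and $\beta=\sigma\{\cdot,\cdot\}$ with $0\ne\sigma\in K$. But then the constant term of $r_{0,2N-1}-r'_{0,2N-1}$ is $-2^{2N+1}\sigma\ne0$, contrary to the choice of $\hbar$.
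\end{proof}

\section{The centraliser of $L$ and the higher flows}\label{sec:higher}
In this Section we reduce Theorem \ref{th:higher} to a computation with commutative Laurent series. Consider pseudodifferential operators with coefficients in $\cW$, and set $|\partial|:=1$. Let $\cZ$ be the span of the homogeneous operators that commute with $L$. Denote by $\cZ_+\subseteq\cZ$ the subalgebra of differential operators, and by $\cZ_-\subseteq\cZ$ the subalgebra of operators of order at most zero. For $Z\in\cZ$ the operator $[Z_+,L]=[L,Z-Z_+]$ is differential and has order at most zero. Computing its coefficient, we find
\begin{equation}\label{eq:Lax}
[Z_+,L]=2D\res Z .
\end{equation}

\noindent{\em The quantum spectral curve.} With $\omega_a$ and $y$ as in \eqref{eq:omega}, define
\begin{equation}\label{eq:h}
h_a:=\hH_a-\hbar(\omega_a)_+,\qquad \eta_a:=h_a+\hbar\,\omega_a=\hH_a+O(\partial^{-1}),\qquad 1\le a\le N .
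\end{equation}
Both operators are homogeneous of weight $2N+2+2a$.

\begin{Lemma}\label{lem:centraliser}
\begin{itemize}
\item[(i)] We have $y,h_a\in\cZ_+$ and $\eta_a\in\cZ_-$. The algebra $\cZ$ is commutative, and each of its elements has a unique expansion $\sum_{m\le m_0}f_m\kappa^m$ with $f_m\in\cA[\hbar][\eta_1,\dots,\eta_N]$.
\item[(ii)] $y^2=P(L)+\sum_{a=1}^Nh_aL^{N-a}$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:centraliser}]
(i) By \eqref{eq:Lax}, $[(\omega_a)_+,L]=2Dw_a$. For $a=N+1$ this gives $[y,L]=0$. For $a\le N$ Theorem \ref{th:Hamiltonians} gives $[\hH_a,L]=-[\hH_a,u]=2\hbar Dw_a$, so that $h_a$ and $\eta_a$ commute with $L$.

Every $Z\in\cZ$ commutes with $\kappa$. Indeed, $\kappa[Z,\kappa]+[Z,\kappa]\kappa=0$, which forces the leading coefficient of $[Z,\kappa]$ to vanish. Hence, $[h_a,h_b]=[\eta_a,\eta_b]$. The left side is a differential operator, while the right side has negative order because $[\hH_a,\hH_b]=0$. So both vanish.

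If $Z=f\partial^m+\dots$ belongs to $\cZ$, then the coefficient of $\partial^{m+1}$ in $[L,Z]$ is $2Df$. By Theorem \ref{th:Hamiltonians} (iii), $f=f_m(\hH)$ for a polynomial $f_m$ over $\cA[\hbar]$. This polynomial is unique, since the leading parts of the $\hH_a$ are algebraically independent. We subtract $f_m(\eta)\kappa^m$ from $Z$ and repeat. This gives the expansion, and with it the commutativity of $\cZ$.

(ii) By Lemma \ref{lem:classical} (iii), the difference of the two sides equals $\hbar Z$, where $Z\in\cZ_+$ has weight $2N-1$. In the expansion of $Z$ the coefficients $f_m$ with $m\ge0$ have weight $2N-1-m$. Thus they belong to $\cA$ and vanish for even $m$. Hence, $Z=Z_+=\sum_{a\le N}c_a(\omega_a)_+$ with $c_a\in\cA$. Then $0=[Z,L]=2\sum_ac_aDw_a$, and so all $c_a$ vanish.
\end{proof}

\noindent{\em Heisenberg flows.} Consider the $\cA[\hbar]$-module
\[
\cS:=\big\{Z\in\cZ\,\big|\,\hbar^mZ\in\cZ_++\cZ_-\ \text{for some}\ m\ge0\big\}.
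\]
We write $Z\equiv Z'$ if $Z-Z'\in\cS$. For $N\ge2$ we also put $\theta:=\eta_2\kappa$, so that $|\theta|=2N+7$.

\begin{Lemma}\label{lem:inner}
\begin{itemize}
\item[(i)] If $Z\in\cS$ then $-2\hbar^mD\res Z=[f(\hH),u]$ for some $m\ge0$ and some polynomial $f$ over $\cA[\hbar]$.
\item[(ii)] Let $N\ge2$, $K=\C$, and $\hbar\ne0$. Then there is no polynomial $f$ over $\C$ such that $-2D\res\theta=[f(\hH),u]$ in $\cW_K$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
(i) The elements of $\cZ_+$ have zero residue. If $Z\in\cZ_-$ then $Z_+=f_0(\hH)$ by Lemma \ref{lem:centraliser} (i), and \eqref{eq:Lax} reads $[f_0(\hH),u]=-2D\res Z$.

(ii) First note that a relation $\sum_ag_a(H)X_au=0$ in $\cO_0$ forces all $g_a$ to vanish. Indeed, the derivation $\sum_ag_a(H)X_a$ commutes with $D$, so it annihilates all $u_i$, and the $X_a$ are independent.

The element $-2D\res\theta\in\cW$ is homogeneous and reduces modulo $\hbar$ to $H_2u_1$. Its leading part in $\cW_K$ is therefore $H_2X_1u\ne 0$. In particular, $f$ cannot be constant. Let $f_{\rm top}$ be the part of highest weight of $f$. Then the leading part of $[f(\hH),u]$ is
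\[
\hbar\sum_a\frac{\partial f_{\rm top}}{\partial H_a}\,X_au ,
\]
since this expression is nonzero by the preceding paragraph. By the same paragraph, the two leading parts agree only if $\hbar\,df_{\rm top}=H_2\,dH_1$. The form on the right is not closed.
\end{proof}

The central step is the following Proposition.

\begin{Proposition}\label{prop:obstruction}
\begin{itemize}
\item[(i)] If $N=1$ or $k\le3N+6$, then $\kappa^{2k-1}\in\cS$.
\item[(ii)] If $N\ge2$ then $\kappa^{6N+13}\equiv-\dfrac{6N+13}{8}\,\hbar^2\theta$.
\end{itemize}
\end{Proposition}

\noindent Its proof needs one more Lemma. For a homogeneous $Z\in\cZ$ let $f_a(Z)\in\cA[\eta]$ be the coefficient of $\kappa^{-2}$ in $ZL^{N-a}y^{-1}$, reduced modulo $\hbar$. Put
\[
\Omega_Z:=\sum_{a=1}^Nf_a(Z)\,d\eta_a .
\]
This is a polynomial $1$-form in $\eta_1,\dots,\eta_N$ over $\cA$, of weight $|Z|+2N+3$.

\begin{Lemma}\label{lem:reduction}
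\begin{itemize}
\item[(i)] If $\Omega_Z$ is closed, then $Z\equiv\hbar Z'$ for some $Z'\in\cZ$ of weight $|Z|-2N-3$.
\item[(ii)] The form $\Omega_Z$ is closed if $|Z|$ is even, if $|Z|<2N+7$, or if $Z=\kappa^{2k-1}$.
\item[(iii)] If $N=1$ or $|Z|<2N+7$, then $Z\in\cS$. If $N\ge2$ and $|Z|=2N+7$, then $Z\in\cS+\C\theta$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
(i) The leading terms of $L^j$, $\omega_1,\dots,\omega_N$, and $yL^j$, $j\ge0$, run through all nonnegative powers of $\kappa$. Hence, modulo $\hbar\cZ$ we can write
\begin{equation}\label{eq:decomposition}
Z=g_1(\eta,L)+g_2(\eta,L)\,y+\sum_{b=1}^N\phi_b(\eta)\,\omega_b+Z_0 ,
\end{equation}
where $g_1,g_2,\phi_b$ are homogeneous polynomials over $\cA$ and $Z_0\in\cZ_-$. Let us check that $\phi_a=f_a(Z)$. After multiplication by $L^{N-a}y^{-1}$, the first term of \eqref{eq:decomposition} is odd in $\kappa$ modulo $\hbar$, the second is a polynomial in $L$, and the last has order at most $-3$. So none of them contributes to $f_a(Z)$. By Lemma \ref{lem:centraliser} (ii) we have, modulo $\hbar$,
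\[
y=\kappa^{2N+1}\alpha(L)\big(1+O(L^{-N-2})\big),\qquad \omega_b=\kappa^{2b-1}\alpha(L)+O(\kappa^{-1}).
\]
Therefore, $\omega_bL^{N-a}y^{-1}=L^{b-a-1}+O(L^{-2})$ and $f_a(\omega_b)=\delta_{ab}$, as required.

Modulo $\hbar\cZ$ we may replace $\eta$ by $h$ in $g_1$ and $g_2$. The first two terms of \eqref{eq:decomposition} then lie in $\cZ_+$. If $\Omega_Z$ is closed, then $\Omega_Z=dG$ for a homogeneous polynomial $G$. Since $G(\eta)\in\cZ_-$ and $G(h)\in\cZ_+$, the element $\hbar^{-1}\big(G(\eta)-G(h)\big)$ belongs to $\cS$. By \eqref{eq:h} it equals $\sum_b\phi_b\omega_b$ modulo $\hbar\cZ$, and (i) follows.

(ii) If $|Z|$ is even, then $f_a(Z)$ has odd weight and vanishes. If $|Z|<2N+7$, then $d\Omega_Z$ has weight less than $4N+10=|\eta_1|+|\eta_2|$ and vanishes. Finally, $2\,\partial y/\partial\eta_a=L^{N-a}y^{-1}$ modulo $\hbar$. Thus for $Z=\kappa^{2k-1}$ the form $\Omega_Z$ is the differential of the coefficient of $\kappa^{-2}$ in $2\kappa^{2k-1}y$, reduced modulo $\hbar$.

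(iii) An element of weight at most zero lies in $\cZ_-$, and for $N=1$ every $1$-form is closed. The first statement therefore follows from (i) and (ii) by induction on the weight. If $|Z|=2N+7$, then $d\Omega_Z$ is a constant multiple of $d\eta_1\wedge d\eta_2$. Since $\Omega_\theta=\eta_2\,d\eta_1$, the form $\Omega_{Z-\sigma\theta}$ is closed for some $\sigma\in\C$. By (i) and the first statement, $Z-\sigma\theta\in\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Apply Lemma \ref{lem:reduction} (i) and (ii) to $\kappa^{2k-1}$, and then to the resulting element $Z'$, which has even weight. We obtain
\[
\kappa^{2k-1}\equiv\hbar^2Z'',\qquad |Z''|=2k-4N-7 .
\]
Lemma \ref{lem:reduction} (iii) now proves item (i). For $N\ge2$ and $k=3N+7$ it shows that $\kappa^{6N+13}\equiv\sigma\hbar^2\theta$ with $\sigma\in\C$.

It remains to compute $\sigma$. Everything above applies equally with $\alpha_2=\dots=\alpha_{N+1}=0$, and this specialisation preserves congruences. By Lemma \ref{lem:inner}, $\theta\notin\cS$ in that case as well. We may therefore compute $\sigma$ with vanishing parameters. With $\epsilon:=-\hbar$ we then have
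\begin{equation}\label{eq:s}
h_a=\eta_a+\epsilon\kappa^{2a-1},\qquad y=\kappa^{2N+1}(1+s)^{1/2},\qquad s:=\sum_ah_a\kappa^{-2N-2-2a}.
\end{equation}
The indices $a,b,c$ below run from $1$ to $N$. The operator $s$ has order at most $-2N-3$.

The elements $h_1h_2-\eta_1\eta_2$, $h_1^2L$, and $h_1^4-\eta_1^4$ lie in $\cS$. Expanding them by \eqref{eq:s} and using $\kappa^4=L^2\in\cS$, we obtain successively
\[
\eta_1\kappa^3\equiv-\theta,\qquad \eta_1^2\kappa^2\equiv2\epsilon\theta,\qquad \eta_1^3\kappa\equiv-2\epsilon^2\theta .
\]
Put $\delta_a:=\delta_{a1}$ and $\chi_a:=\delta_{a2}-\delta_{a1}$. Since $\cZ_-\subseteq\cS$, it follows that
\[
\eta_a\kappa^{5-2a}\equiv\chi_a\theta,\qquad
\eta_a\eta_b\kappa^{6-2a-2b}\equiv2\delta_a\delta_b\,\epsilon\theta,\qquad
\eta_a\eta_b\eta_c\kappa^{7-2a-2b-2c}\equiv-2\delta_a\delta_b\delta_c\,\epsilon^2\theta .
\]
Consequently,
\[
h_ah_bh_c\kappa^{7-2a-2b-2c}\equiv\big(-2\delta_a\delta_b\delta_c+2(\delta_a\delta_b+\delta_a\delta_c+\delta_b\delta_c)+\chi_a+\chi_b+\chi_c\big)\epsilon^2\theta .
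\]
Set $M_{ab}:=h_ah_b\kappa^{2N+9-2a-2b}$. Summation over $c$ gives $M_{ab}\,s\equiv m_{ab}\,\epsilon^2\theta$, where
\[
m_{ab}=(2N-2)\delta_a\delta_b+2(\delta_a+\delta_b)+N(\chi_a+\chi_b).
\]
The sum of all $m_{ab}$ is $6N-2$, and the sum over $a+b\le4$ is $10$. Hence,
\begin{equation}\label{eq:cubic}
\kappa^{6N+13}s^3=\sum_{a,b}M_{ab}\,s\equiv(6N-2)\epsilon^2\theta,\qquad
\sum_{a+b\ge5}M_{ab}\,s\equiv(6N-12)\epsilon^2\theta .
\end{equation}

Next we show that
\begin{equation}\label{eq:quadratic}
\sum_{a+b\ge5}M_{ab}\equiv0 .
\end{equation}
By item (i), $\kappa^{2N+7}\equiv0$. Since $h_aL^{N+4-a}\in\cZ_+$, we also have $\eta_a\kappa^{2N+8-2a}\equiv0$. Therefore, $M_{ab}\equiv\eta_a\eta_b\kappa^{2N+9-2a-2b}$, and the right side lies in $\cZ_-$ if $a+b\ge N+5$. The remaining terms of \eqref{eq:quadratic} add up to $\sum_{a+b+c=N+5}\eta_a\eta_b\kappa^{2c-1}$. By the same two congruences, this sum is congruent to
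\[
\frac{G(h)-G(\eta)}{3\epsilon}\in\cS,\qquad G(\eta):=\sum_{a+b+c=N+5}\eta_a\eta_b\eta_c ,
\]
which proves \eqref{eq:quadratic}.

Finally, we evaluate $Y:=yL^{2N+6}\big(1-\frac12s+\frac38s^2\big)$ in two ways. Terms of degree at least four in $h$ have negative order and may be dropped. Since $(1+s)^{1/2}\big(1-\frac12s+\frac38s^2\big)=1+\frac5{16}s^3+O(s^4)$,
\[
Y\equiv\kappa^{6N+13}+\tfrac5{16}\kappa^{6N+13}s^3 .
\]
On the other hand,
\[
Y=yL^{2N+6}-\frac12\sum_ah_ayL^{N+5-a}+\frac38\sum_{a,b}h_ah_b\,yL^{4-a-b}.
\]
All terms here lie in $\cZ_+$, except those of the last sum with $a+b\ge5$. Hence,
\[
Y\equiv\frac38\sum_{a+b\ge5}M_{ab}\Big(1+\frac s2\Big).
\]
Comparing the two results and using \eqref{eq:cubic} and \eqref{eq:quadratic}, we find
\[
\sigma=\frac{3(6N-12)-5(6N-2)}{16}=-\frac{6N+13}{8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
(i) By Proposition \ref{prop:obstruction} (i) and Lemma \ref{lem:inner} (i), $-2\hbar^mD\rho_k=[f(\hH),u]$ in $\cW$. The derivation $\hbar^{-m}[f(\hH),\cdot]$ of $\cW[\hbar^{-1}]$ commutes with $D$, and so it sends $u_i$ to $-2D^{i+1}\rho_k\in\cW$. It therefore preserves $\cW$ and induces a derivation of $\cW_K$. The homomorphism $\pi$ intertwines $D_k$ with this derivation, and both statements follow.

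(ii) Let $k=3N+7$ and suppose that $D_k$ preserves $\cQ_\hbar$. The quotient $\cW_K$ is the $N$-th Weyl algebra over $\C$, and every derivation of this algebra is inner \cite[\S 4.6]{Dix}. Thus $D_k$ induces $[f,\cdot]$ for some $f\in\cW_K$. As $D_k$ commutes with $D$, the element $Df$ is central, so $Df\in\C$. By Lemma \ref{lem:integrals}, $f$ is a polynomial in $\hH_1,\dots,\hH_N$. On the other hand, Proposition \ref{prop:obstruction} (ii) and Lemma \ref{lem:inner} (i) give a polynomial $g$ such that
\[
[f,u]=-2D\res\kappa^{6N+13}=[g(\hH),u]-\frac{6N+13}{8}\,\hbar^2\,\big(-2D\res\theta\big)
\]
in $\cW_K$. This contradicts Lemma \ref{lem:inner} (ii).
\end{proof}

\appendix
\section{Appendix}
Here we verify Lemma \ref{lem:classical}. All variables commute, and a prime stands for $D$. We use the standard recursions (see \cite{Dic})
\begin{equation}\label{eq:Lenard}
4\rho_{k+1}'=\rho_k'''-4u\rho_k'-2u'\rho_k,\qquad
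(\kappa^{2k+1})_+=(\kappa^{2k-1})_+L+\rho_k\partial-\tfrac12\rho_k',\qquad k\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:classical}]
(i) For a Laurent series $g$ in $z^{-1}$ put $\Phi(g):=(z+u)g^2-\frac12gg''+\frac14(g')^2$. Then
\[
\Phi(g)'=-\tfrac12g\,\big(g'''-4(z+u)g'-2u'g\big).
\]
For $g=\sum_k\rho_kz^{-k}$ this vanishes by \eqref{eq:Lenard}. Thus the coefficients of $\Phi(g)$ are constants of $\C[u_0,u_1,\dots]$, and setting all $u_i=0$ gives $\Phi(g)=z$. The $w_k$ satisfy the first recursion in \eqref{eq:Lenard} as well, and $w_{N+1}=0$ in $\cO$. Hence, $R'=\Phi(w)'=0$. Moreover, $z^N\alpha(z)g=w+O(z^{-2})$, and so $R=z^{2N+1}\alpha(z)^2+O(z^{N-1})$. The weights are read off from $|R|=4N+2$.

(ii) It suffices to work where the $\lambda_i$ are distinct and all $\mu_i\ne0$. By \eqref{eq:p} and the residue theorem,
\[
\sum_i\mu_i\,d\lambda_i=-\sum_k\sum_i\frac{\lambda_i^{N-k}v(\lambda_i)}{w_z(\lambda_i)}\,dw_k=-\sum_kp_k\,dw_k .
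\]
Thus $\{\lambda_i,\mu_j\}=\delta_{ij}$ and $\{\lambda_i,\lambda_j\}=\{\mu_i,\mu_j\}=0$. Differentiating the relations $\mu_i^2=R(\lambda_i)$ at fixed $\alpha_j$ and interpolating, we get
\[
\sum_az^{N-a}dH_a=\sum_i\ell_i(z)\big(2\mu_i\,d\mu_i-R_z(\lambda_i)\,d\lambda_i\big).
\]
This implies $\{H_a,H_b\}=0$ and \eqref{eq:Dubrovin}. Since $u=2\sum_i\lambda_i$ and $\sum_i\mu_i\ell_i=v$, summation of \eqref{eq:Dubrovin} over $i$ gives $X_au=-2w_a'$. The coefficient of $z^{N-1}$ in \eqref{eq:Dubrovin} is $X_1\lambda_i=-2\mu_i/w_z(\lambda_i)=\lambda_i'$. Both $X_1$ and $D$ annihilate the $H_a$, and the $\lambda_i,H_a$ are local coordinates. Hence, $X_1=D$.

(iii) By \eqref{eq:Lenard}, $y=\sum_{j=0}^N\big(w_j\partial-\frac12w_j'\big)L^{N-j}$, and $[y,L]=2w_{N+1}'=0$. Let $\psi$ be the generator of the left module $\cO[z][\partial]\big/\cO[z][\partial](L-z)$. Then $\varphi:=y\psi=w\psi'-v\psi$ also satisfies $L\varphi=z\varphi$. Therefore,
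\[
y^2\psi=w\varphi'-v\varphi=\big((z+u)w^2-wv'+v^2\big)\psi=R(z)\psi=R(L)\psi .
\]
No nonzero element of $\cO[\partial]$ annihilates $\psi$, and so $y^2=R(L)$.
\end{proof}

\end{document}
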